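\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{titlesec}
\titleformat{\part}[block]{\normalfont\Large\bfseries\filcenter}{\thepart.}{1em}{}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{1ex}{}[.]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Generic ultrarigidity of frameworks with\\ orientation-preserving crystallographic symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
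\maketitle

\begin{abstract}
The crystallographic Maxwell--Laman theorem of Malestein and Theran decides generic rigidity against motions that retain the whole symmetry group. We study \emph{ultrarigidity}, for which only some subgroup of finite index has to survive. For each of the groups $p2$, $p3$, $p4$ and $p6$, a generic framework on a non-crossing graph is infinitesimally ultrarigid as soon as it is infinitesimally rigid on its primitive cell. For $p2$, $p3$ and $p6$ we characterize these graphs combinatorially. For $p3$ the Malestein--Theran count alone suffices. We also determine, with crossings allowed, which minimally rigid $p3$ and $p4$ frameworks are infinitesimally ultrarigid.
\end{abstract}

\section{Introduction}

A plane crystallographic framework consists of infinitely many rigid bars, hinged at their ends and arranged with the symmetry of a wallpaper group $\Gamma$. For orientation-preserving $\Gamma$, Malestein and Theran \cite{MT} proved that a generic framework is minimally rigid exactly when its colored quotient graph is \emph{$\Gamma$-colored-Laman}. Their theorem lets the lattice deform, but it excludes only motions that keep all of $\Gamma$.

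A crystal can also lose its rotations, or enlarge its unit cell, as it moves. We therefore ask: \emph{which generic crystallographic frameworks stay rigid when the symmetry is relaxed to an arbitrary subgroup of finite index?}

\subsection{Periodic motions and ultrarigidity}
Let $\Gamma=\Gamma_k=\Lambda\rtimes\langle r\rangle$, where $\Lambda\cong\Z^2$ is the translation subgroup and $r$ is a rotation of order $k\in\{2,3,4,6\}$. These are the groups $p2$, $p3$, $p4$, $p6$. A \emph{colored graph} $G$ is a finite directed multigraph with an element $\gamma_{ij}\in\Gamma$ on each edge $ij$. Its \emph{lift} $\tilde G$ has vertices $\gamma i$, and an edge from $\gamma i$ to $\gamma\gamma_{ij}j$ for every $\gamma\in\Gamma$ and every edge $ij$.

A \emph{realization} consists of a discrete cocompact faithful action of $\Gamma$ on the plane by isometries and an equivariant placement $p$ of the vertices of $\tilde G$. We normalize $r$ to be the rotation through $2\pi/k$ about the origin. The realization is \emph{generic} if the remaining coordinates (one point per vertex of $G$, and the free lattice parameters) are algebraically independent over $\Q$.

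A \emph{motion} always means an infinitesimal one: a vector field $u$ on the vertices of $\tilde G$ with
\[
\ip{p(a)-p(b)}{u(a)-u(b)}=0\qquad\text{for every edge $ab$.}
\]
The \emph{trivial} motions, which come from isometries, form a $3$-dimensional space. For a subgroup $\Lambda'\le\Lambda$ of finite index, $u$ is \emph{$\Lambda'$-periodic} if $u(\tau a)-u(a)$ is independent of $a$ for each $\tau\in\Lambda'$. Thus the lattice may deform. We call $u$ \emph{periodic} if this holds for some $\Lambda'$. The framework is \emph{ultrarigid} if all its periodic motions are trivial. It is then infinitesimally rigid, and hence rigid, in the sense of \cite{MT} for every subgroup of finite index in $\Gamma$.

\subsection{Main result: non-crossing graphs}
A colored graph is \emph{non-crossing} if its lift has a $\Gamma$-equivariant embedding in the plane with polygonal arcs as edges. This is a condition on the graph only: the bars of a realization may cross.

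The \emph{group} of a connected subgraph consists of the products of colors along its closed walks at a base vertex. We call $G$ \emph{anchored} if it has a spanning tree such that, after deleting the edges of the tree,
\begin{itemize}
\item for $k=2$, the graph is still connected;
\item for $k\ge3$, the group of every component contains a rotation of order at least $3$.
\end{itemize}
We shorten ``$\Gamma$-colored-Laman'' to \emph{Laman}. The definition is recalled in Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:main}
Let $k\in\{2,3,4,6\}$, and take a generic realization of a non-crossing $\Gamma_k$-colored graph $G$. The following are equivalent.
\begin{enumerate}
\item[\textup{(a)}] The framework is ultrarigid.
\item[\textup{(b)}] Every $\Lambda$-periodic motion is trivial.
\end{enumerate}
For $k\ne4$ they are also equivalent to the following condition, which can be tested in polynomial time.
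\begin{enumerate}
\item[\textup{(c)}] $G$ has a spanning subgraph that is Laman and anchored.
\end{enumerate}
For $k=3$, the words ``and anchored'' may be omitted.
\end{theorem}

For the minimally rigid frameworks of \cite{MT} we obtain more precise information.

\begin{theorem}\label{thm:min}
Take a generic realization of a non-crossing Laman graph $G$.
\begin{enumerate}
\item[\textup{(A)}] If $G$ is anchored and $k\ne4$, the framework is ultrarigid.
\item[\textup{(B)}] If $G$ is anchored and $k=4$, the space of all periodic motions, modulo the trivial ones, has dimension exactly one.
\item[\textup{(C)}] If $G$ is not anchored, there is a non-zero motion of finite support. This never happens for $k=3$.
\end{enumerate}
\end{theorem}

\subsection{Graphs with crossings}
For $k=4$, no Laman graph is ultrarigid, with or without crossings (Lemma~\ref{lem:four}). For $k=3$, crossings bring in arithmetic. Identify $\Lambda$ with the ring $\Z[\zeta]$, where $\zeta=e^{2\pi i/3}$. An anchored Laman graph on $n$ vertices has $2n+1$ edges, and it contains an anchored spanning subgraph $B$ with $2n-1$ edges. Let $e,f$ be the two other edges. The graph $B+e$ has a unique minimal connected subgraph $C_e$ violating
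\begin{equation}\label{eq:M}
|E(X)|\le
\begin{cases}
2|V(X)|-1&\text{if the group of $X$ contains a rotation,}\\
2|V(X)|-2&\text{otherwise.}
\end{cases}
\end{equation}
Define $C_f$ in the same way.

\begin{theorem}\label{thm:three}
A generic realization of a $\Gamma_3$-colored Laman graph $G$ is ultrarigid if and only if $G$ is anchored and the translations in the groups of $C_e$ and $C_f$ generate the unit ideal of $\Z[\zeta]$. Any choice of $B$ may be used.
\end{theorem}

An example in Section~\ref{sec:proof3} shows that Theorem~\ref{thm:main} fails without the non-crossing hypothesis. We do not characterize ultrarigidity for all colored graphs. With crossings, we leave open $k=2,6$ and the non-minimal case for $k=3,4$. For non-minimal non-crossing graphs with $k=4$ we have the finite test (b), but no combinatorial one.

\subsection{Proof strategy and roadmap}
Part I shows that a non-crossing Laman graph contains a \emph{core}, a subgraph that is tight for a count defined by the homology of a punctured sphere. A core can be contracted, one triangle edge at a time, to a graph with one vertex. Part II studies direction networks whose directions are symmetric but whose solutions need not be. Contraction is a specialization of the directions, so it bounds the solutions for all periods at once. For Theorem~\ref{thm:three} we split off vertices instead, and work in the $3$-dimensional representations of $\Gamma_3$. Part III returns to frameworks.

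\subsection{Related work}
Later extensions of \cite{MT}, such as those of Bernstein \cite{Be} and of Esson, Kastis and Schulze \cite{EKS}, keep the symmetry forced. The term ultrarigidity comes from work of Borcea and Streinu, who built ultrarigid frameworks from periodic pseudo-triangulations \cite{BS}. The analysis of supercells by characters of the lattice appears in \cite{CSS,Po}.

The closest result is due to Malestein and Theran \cite{MTu}. They characterize generic ultrarigidity for $\Gamma=\Z^2$ when the number of edge orbits is the least possible. That result does not apply here, since a realization with rotational symmetry is not generic among periodic ones. For finite groups, symmetry-breaking motions were treated by Schulze \cite{Sc} and by Schulze and Tanigawa \cite{ST}.

We take the direction network method from \cite{MT}. Our contraction reverses Whiteley's vertex splitting \cite{Wh}. Fekete, Jord\'an and Whiteley \cite{FJW} used it to reduce finite plane Laman graphs, and related reductions on surfaces are in \cite{CKPS}. The splitting operations of Section~\ref{sec:twisted} are versions of the Henneberg moves and X-replacement \cite{TW}.

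\part{Sparse graphs}

\section{Colored graph preliminaries}\label{sec:prelim}

Put $\zeta=e^{2\pi i/k}$. Let $\chi$ be the character of $\Gamma$ that is trivial on $\Lambda$ and has $\chi(r)=\zeta$. Let $q$ be the number of orbits of rotation centers, so $q=4$ for $k=2$ and $q=3$ otherwise. For a subgraph $X$ put
\[
\delta(X)=2|V(X)|-|E(X)|.
\]
Then $\delta(X\cup Y)+\delta(X\cap Y)=\delta(X)+\delta(Y)$. A connected subgraph is \emph{rotation-free} if its group lies in $\Lambda$.

\subsection{Laman graphs}
Let $c_0(X)$ be the number of rotation-free components of $X$. Consider the lattice generated by the translations in the groups of the components of $X$. For $k=2$, let $\rep(X)$ be twice its rank. For $k\ge3$, let $\rep(X)$ be $2$ if it is non-zero and $0$ otherwise. A colored graph is \emph{Laman-sparse} if
\begin{equation}\label{eq:laman}
|E(X)|\le 2|V(X)|+\rep(X)-2c_0(X)-1
\end{equation}
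for every subgraph $X$ with at least one edge. It is \emph{Laman} if also $\delta(G)=\delta_0$, where
\[
\delta_0=5-2q.
\]
In a Laman-sparse graph, every subgraph has $\delta\ge\delta_0$.

\subsection{Facts about Laman graphs}
We use the following from \cite{MT}.
\begin{enumerate}
\item[(F1)] Consider the motions that preserve the $\Gamma$-symmetry and keep the center of $r$ at the origin. They solve a linear system with $2|V(G)|+2q-4$ unknowns and one equation per edge of $G$. At a generic realization, a set of these equations is independent exactly when its edges are Laman-sparse. This can be tested in polynomial time.
\item[(F2)] Adding a generator to the group of a connected graph raises $\rep-2c_0$ by at most $2$. Hence a connected Laman-sparse graph with at least one edge, whose group has $j$ generators, has $\delta\ge3-2j$.
\end{enumerate}

\section{Cores}

\subsection{The homological count}
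Remove the rotation centers from the plane and divide by $\Gamma$. The result $S$ is a sphere with $q$ punctures. A non-crossing colored graph is a graph embedded in $S$, colored by the monodromy of this covering. Faces are taken in the sphere, and a face is \emph{plain} if it contains no puncture.

Let $W$ be $\Q^{E(G)}$ modulo the cycles that are null-homologous in $S$. For an edge set $F$, let $W(F)$ be its span in $W$, and put $g(F)=\dim W(F)$. Let $H(F)\subset W(F)$ be the image of the cycles of $F$, which we identify with their image in $H_1(S;\Q)$. Then $H(F)=W(F)\cap H(E(G))$.

Face boundaries span the cycles of $F$. So $F$ has $\dim H(F)+1$ faces containing punctures. Write $\rk(F)$ for the graphic rank and $b(F)$ for the number of plain faces. Euler's formula gives
\begin{equation}\label{eq:g}
g(F)=\rk(F)+\dim H(F)=|F|-b(F).
\end{equation}

A \emph{core} is a connected graph in $S$, with edge set $E$, such that $\dim H(E)=q-1$ and
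\begin{equation}\label{eq:core}
|F|\le2g(F)-1\qquad\text{for all non-empty }F\subset E,
\end{equation}
with equality for $F=E$. Each face of a core is a disc containing at most one puncture. So the lift of a core is connected, and its faces are bounded discs with finite cyclic stabilizers.

\begin{prop}\label{prop:core}
Every non-crossing Laman graph has a subgraph that is both Laman and a core.
\end{prop}

\subsection{Proof of Proposition~\ref{prop:core}}
Let $G_0$ be a minimal subgraph with $\delta(G_0)=\delta_0$. It is Laman, and its proper subgraphs have $\delta\ge\delta_0+1$.

\begin{lemma}\label{lem:discs}
If $m\ge2$ non-empty subgraphs $X_1,\dots,X_m$ of $G_0$ lie in disjoint discs of the sphere, then $\sum\delta(X_i)\ge\delta_0+2(m-1)$.
\end{lemma}
\begin{proof}
We must show $\sum(\delta(X_i)-2)\ge3-2q$. By (F2), a disc with no puncture contributes at least $0$, and a disc with one puncture at least $-1$. Every disc contributes at least $4-2q$, by minimality. This settles all cases except those where $q=4$ and some disc has exactly two punctures.

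The closed curves in such a disc generate a group generated by two half-turns. Its translations are multiples of the translation given by the boundary curve. So \eqref{eq:laman} gives $\delta(X_i)\ge-1$, a contribution of at least $-3$. This suffices if there is only one such disc. If there are two, their boundaries are homotopic up to orientation. The union of the two subgraphs then also has $\delta\ge-1$, and together they contribute at least $-5$.
\end{proof}

A disconnected graph in the sphere has a face whose complement has $m\ge2$ components, and these lie in disjoint discs. So Lemma~\ref{lem:discs} shows that $G_0$ is connected.

Let $F$ be a connected edge set in $G_0$. Its group is generated by the boundaries of all but one of its punctured faces, that is, by $\dim H(F)$ elements. So (F2) gives \eqref{eq:core} for $F$. For $F=E(G_0)$ this forces $\dim H(F)=q-1$ and equality in \eqref{eq:core}.

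Suppose that some $F$ violates \eqref{eq:core}, and choose it with the fewest components. It is disconnected. Take a face $\Phi$ of $F$ whose complement has components $K_1,\dots,K_m$ with $m\ge2$.

If $\Phi$ contains a puncture, then $|F|$ and $b(F)$ are additive over the sets $F\cap K_i$. One of these sets violates \eqref{eq:core} and has fewer components.

If $\Phi$ is plain, let $G_0$ have $v$ vertices inside $\Phi$. Lemma~\ref{lem:discs}, applied to the graphs $G_0\cap K_i$, shows that $G_0$ has at least $2(v+m-1)$ edges inside $\Phi$. Add all of them to $F$. Since $G_0$ is connected, this joins the $v$ vertices and the $m$ components bordering $\Phi$ into one component. The graphic rank grows by $v+m-1$, and the punctured faces do not change. By \eqref{eq:g}, the new set still violates \eqref{eq:core}, and it has fewer components. Both cases contradict the choice of $F$. \qed

\section{Contracting a core}

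A \emph{triangle} is a set of three distinct edges forming a closed walk that is null-homotopic in $S$. Its vertices need not be distinct. It is \emph{proper} if not all of its edges are loops.

\begin{prop}\label{prop:contract}
A core $G$ with at least two vertices has a triangle $\{e,f,f'\}$ such that $e$ is not a loop and $G/e-f$ is a core. In a core with one vertex, every plain face is a triangle and every punctured face is bounded by a single loop.
\end{prop}

Fix a core with edge set $E$. A non-empty $F\subset E$ is \emph{tight} if $|F|=2g(F)-1$. By \eqref{eq:core}, any one or two edges are independent in $W$. So single edges and triangles are tight.

\subsection{Tight sets and wings}

\begin{lemma}\label{lem:tight}
Let $X$ and $Y$ be tight.
\begin{enumerate}
\item[\textup{(A)}] If they share an edge, then $X\cup Y$ and $X\cap Y$ are tight.
\item[\textup{(B)}] $H(X\cap Y)=H(X)\cap H(Y)$.
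\item[\textup{(C)}] $X$ contains every edge lying in $W(X)$. In particular, if $X$ contains two edges of a triangle, it contains the third.
\end{enumerate}
\end{lemma}
\begin{proof}
If $X\cap Y\ne\emptyset$, then \eqref{eq:core} and submodularity of $g$ give (A), together with
$g(X\cup Y)+g(X\cap Y)=g(X)+g(Y)$. If $X\cap Y=\emptyset$, then \eqref{eq:core} for $X\cup Y$ gives the same equation. Hence $W(X\cap Y)=W(X)\cap W(Y)$, which implies (B). Part (C) is immediate from \eqref{eq:core}.
\end{proof}

For an edge $e$ of a triangle $\Delta$, the \emph{wing} of $\Delta$ at $e$ is the union of all tight sets meeting $\Delta$ exactly in $e$. It is tight.

\begin{lemma}\label{lem:wings}
The wings $M_1,M_2,M_3$ of $\Delta$ are pairwise edge-disjoint, and their union $T$ is tight. Moreover:
\begin{enumerate}
\item[\textup{(A)}] If $\Delta$ is proper, then $\dim H(T)\ge\sum\dim H(M_i)$.
\item[\textup{(B)}] A tight subset of $T$ meeting all three wings contains $\Delta$.
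\item[\textup{(C)}] A triangle in $T$ other than $\Delta$ lies in one wing.
\end{enumerate}
\end{lemma}
\begin{proof}
If two wings shared an edge, their union would be tight and contain exactly two edges of $\Delta$, which is impossible. Adding the wings to $\Delta$ one at a time shows that $T$ is tight. Counting edges gives $g(T)=\sum g(M_i)-1$. So, up to a scalar, the only linear relation among the three spaces $W(M_i)$ is the one given by $\Delta$.

A proper $\Delta$ contains a graph cycle meeting at least two wings. Then $\rk(T)\le\sum\rk(M_i)-1$, and (A) follows from \eqref{eq:g}.

Let $Y$ be as in (B). The sets $Y_i=Y\cap M_i$ are tight, so $g(Y)=\sum g(Y_i)-1$. The resulting relation among the $W(Y_i)$ must be that of $\Delta$. Now Lemma~\ref{lem:tight}(C) gives (B). For (C), a triangle that does not meet all three wings has two edges in one of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:contract}}
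\emph{Finding a proper triangle.}
The boundary of a plain face is a non-zero relation in $W$, so it involves at least three distinct edges. Let $t$ be the number of plain faces of length three. These are triangles, and they are distinct because a triangle carries only one relation. There are $q$ punctured faces, and $|E|=2b(E)+1$ by \eqref{eq:g}. Summing face lengths gives
\[
4b(E)+2\ge4b(E)-t+q.
\]
So $t\ge q-2$, and in case of equality every punctured face is bounded by a single loop.

Suppose that none of these $t$ triangles is proper. They are then faces of the set $L$ of all loops, so
\[
t\le b(L)=|L|-g(L)\le g(L)-1\le q-2.
\]
Equality holds throughout. Thus every face of $L$, plain or punctured, is a face of $G$, and $E=L$. This proves the assertion about one-vertex cores. It also shows that any other core has a proper triangle $\Delta$.

\emph{Finding a wing with $H=0$.}
For $q=3$, one wing of $\Delta$ has $H=0$, by Lemma~\ref{lem:wings}(A). Let $q=4$, and suppose that no wing of any triangle has $H=0$. Then the wings $M_i$ of $\Delta$ have $\dim H(M_i)=1$, and their union $T$ has $H(T)=H(E)$. The three lines $H(M_i)$ are distinct, by Lemma~\ref{lem:tight}(B).

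Since $t\ge2$, there is another triangle $\Delta'$. Let $T'$ be the union of its wings. Each of these wings meets $T$, by Lemma~\ref{lem:tight}(B). So the tight set $T\cap T'$ contains $\Delta'$, and $\Delta'$ lies in a wing of $\Delta$, say $M_1$. A triangle of loops has $\dim H=2$, so $\Delta'$ is proper. By symmetry, $\Delta$ lies in a wing $M'$ of $\Delta'$ with $\dim H(M')=1$. The tight sets $M_2$ and $M_3$ meet $M'$ and miss $\Delta'$, so they lie in $M'$. This contradicts $H(M_2)\ne H(M_3)$.

\emph{Finding a wing with one edge.}
Among all wings with $H=0$, choose a smallest one, $M$. Say it is the wing of $\{e,f,f'\}$ at $e$. It is a simple plane graph with $2\rk(M)-1$ edges. If $|M|\ge2$, Euler's formula gives a $3$-cycle in $M$. This simple closed curve is null-homologous, so it bounds a disc without punctures and is a triangle. One of its three wings, $M'$, contains neither $f$ nor $f'$. Then $M\cup M'$ is tight and avoids $f$ and $f'$, so $M'\subsetneq M$. This contradicts the choice of $M$. Hence $M=\{e\}$, and $e$ is not a loop.

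\emph{Contracting.}
Let $F\subset E-e-f$ be non-empty. Its rank in $G/e$ is $g'(F)=g(F+e)-1$. If $F+e$ were tight, it would avoid $f'$ by Lemma~\ref{lem:tight}(C), and so lie in $M$. Hence it is not tight, which says $|F|\le2g'(F)-1$. The graph $G/e-f$ is connected and has the same homology image as $G$. It has two fewer edges and rank one less, so it is a core. \qed

\part{Direction networks}

\section{Periodic solutions of direction networks}\label{sec:networks}

\subsection{Definitions}
We complexify the plane and use coordinates $(x,y)$ on $\C^2$ in which the linear part of $\gamma\in\Gamma$ is
$D\gamma=\operatorname{diag}(\chi(\gamma),\bar\chi(\gamma))$.
A \emph{direction network} assigns a non-zero linear form $d_e$ on $\C^2$ to each edge of $\tilde G$, with $d_{\gamma e}=d_e\circ D\gamma^{-1}$. So one form is chosen freely for each edge of $G$. A \emph{solution} is a map $u\colon V(\tilde G)\to\C^2$ with
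\[
d_e\bigl(u(a)-u(b)\bigr)=0\qquad\text{for every edge }e=ab.
\]
Solutions are not required to be symmetric. The complexified motions of a framework are the solutions for $d_{ab}=\ip{p(a)-p(b)}{\cdot}$.

Let $s_N(G)$ be the dimension of the space of $N\Lambda$-periodic solutions for generic forms. This space is the kernel of a finite matrix, so every particular choice of forms gives an upper bound on $s_N(G)$. We use this principle for all the linear systems below.

A field $u$ has \emph{weight} $\varepsilon$ if $u(ra)=\varepsilon\,Dr\,u(a)$ for all $a$. The trivial motions are spanned by two constant fields, of weights $\bar\zeta$ and $\zeta$, and a rotation field, of weight $1$.

\subsection{Systems with one equation per edge orbit}
The next lemma is the Laplace expansion combined with the matroid union theorem \cite{Ox}.

\begin{lemma}\label{lem:union}
Let $A$ and $A'$ be matrices with rows indexed by $E$, and let $\alpha_e,\beta_e$ be generic. The rows $(\alpha_eA_e,\beta_eA'_e)$, $e\in F$, are independent if and only if $F$ is the union of a set independent in $A$ and a set independent in $A'$. Equivalently, $|F'|\le\operatorname{rank}A_{F'}+\operatorname{rank}A'_{F'}$ for all $F'\subset F$.
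\end{lemma}

For a character $\psi$, let $A^\psi$ be the matrix with rows $\psi(\gamma_{ij})x_j-x_i$. Its rank on a connected subgraph $X$ is $|V(X)|-1$ if $\psi$ is trivial on the group of $X$, and $|V(X)|$ otherwise.

A field has \emph{type} $\psi$ if $u(\gamma a)=\psi(\gamma)D\gamma\,u(a)$ for all $\gamma$ and $a$. The solutions of type $\psi$ are governed by Lemma~\ref{lem:union} for the pair $(A^{\psi\chi},A^{\psi\bar\chi})$. For $\psi=\bar\chi$ this pair is $(A^1,A^{\bar\chi^2})$. Let $\mathcal M$ be its union matroid. For $k=3$, the independent sets of $\mathcal M$ are described by \eqref{eq:M}.

\begin{lemma}\label{lem:anchor}
A colored graph is anchored if and only if, for generic forms, all solutions of type $\bar\chi$ are constant.
\end{lemma}
\begin{proof}
Let $G$ have $n$ vertices. The constant fields of type $\bar\chi$ form a space of dimension $1$ for $k\ge3$, and $2$ for $k=2$. So we need disjoint sets of $n-1$ independent rows of $A^1$ and of $n$ (for $k=2$, of $n-1$) independent rows of $A^{\bar\chi^2}$. These exist exactly when $G$ is anchored.
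\end{proof}

\begin{lemma}\label{lem:four}
Let $k=4$. Every direction network on a graph with $n$ vertices and $2n+1$ edges has a non-zero $\Lambda$-periodic solution of weight $-1$. In a framework, this is a non-trivial motion.
\end{lemma}
\begin{proof}
Write $\gamma\in\Gamma_4$ as $z\mapsto\chi(\gamma)z+t(\gamma)$ with $t(\gamma)\in\Z[i]$. Consider the fields with
\[
x(\gamma a)=\bar\chi(\gamma)x(a)+\overline{t(\gamma)}\,\alpha,\qquad
y(\gamma a)=\chi(\gamma)y(a)+t(\gamma)\beta,
\]
where $\alpha,\beta\in\C$. They are $\Lambda$-periodic, have weight $-1$, and form a space of dimension $2n+2$. Their edge differences transform by $\chi(\gamma)^2D\gamma$, so each edge orbit imposes one equation. No non-zero trivial motion has weight $-1$.
\end{proof}

\section{Direction networks on cores}

\begin{prop}\label{prop:coresol}
For every core $G$ and every $N\ge1$, we have $s_N(G)\le3$ if $k\ne4$, and $s_N(G)\le4$ if $k=4$.
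\end{prop}

\subsection{Reduction to one vertex}
Let $\{e,f,f'\}$ be as in Proposition~\ref{prop:contract}, and take generic forms on $G'=G/e-f$. The triangle lifts to a closed walk. On one such lift, give $f$ the same form as $f'$, and give $e$ a form independent of it. This is possible because the three edges lie in different orbits. Any solution then takes equal values at the two ends of every lift of $e$, so it descends to a solution on $G'$. Thus $s_N(G)\le s_N(G')$.

\subsection{Cores with one vertex}
By Proposition~\ref{prop:contract}, the faces of the lift are triangles, together with an $m$-gon around each rotation center of order $m$. For generic forms, consecutive edges of any face other than a digon have independent forms. So a solution vanishing at two vertices of a triangular face vanishes at the third.

Let $k\ne4$. At each vertex, all face corners but at most one belong to triangles or digons. A solution vanishing at a vertex and one neighbor therefore vanishes at all its neighbors, and then everywhere. Its values at the ends of an edge lie in a $3$-dimensional space, so $s_N\le3$.

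Let $k=4$. The corners at each vertex belong, in cyclic order, to a triangle, a digon, a triangle, a quadrilateral, a triangle and a quadrilateral. Call a digon with its two adjacent triangles a \emph{rhombus}. Each vertex $a$ lies on two rhombi, and four linear conditions make a solution vanish on both. It then vanishes at three vertices of each quadrilateral at $a$, hence at the fourth. At any vertex of such a quadrilateral, both rhombi contain an edge of the quadrilateral, so the solution vanishes on them too. The edges of the quadrilaterals form a connected spanning subgraph, so the solution is zero. Hence $s_N\le4$. \qed

\section{Twisted solutions for $\Gamma_3$}\label{sec:twisted}

This section is needed only for Theorem~\ref{thm:three}. Here $k=3$, and crossings are allowed.

\subsection{Definitions}
Fix a non-trivial character $\omega$ of $\Lambda=\Z[\zeta]$ of finite order. Let $\gamma\mapsto\hat\gamma$ be the induced unitary representation of $\Gamma$ on $\C^3$. For a rotation $\gamma$, the matrix $\hat\gamma$ permutes the coordinate axes cyclically and has order $3$. For a translation $\tau$, it is diagonal with entries $\omega(\tau),\omega(\zeta\tau),\omega(\zeta^2\tau)$. Their product is $1$. So if $\hat\tau\ne1$, its fixed space lies in a coordinate axis.

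A \emph{twisted solution} assigns $U_i\in\C^2\otimes\C^3$ to each vertex of $G$ so that
\[
(d_e\otimes1)\bigl((D\gamma_{ij}\otimes\hat\gamma_{ij})U_j-U_i\bigr)=0\qquad\text{for each edge }e=ij.
\]
Extend $U$ equivariantly to $\tilde G$ and take its first coordinate in $\C^3$. This identifies twisted solutions with the solutions satisfying $u(\tau a)=\omega(\tau)u(a)$ for all $\tau\in\Lambda$.

A connected subgraph is \emph{visible} if its group contains a translation $\tau$ with $\hat\tau\ne1$. Otherwise the image of its group is trivial or is generated by one rotation. The following is a consequence of van Kampen's theorem.
\begin{enumerate}
\item[$(*)$] Let two connected subgraphs have non-empty connected intersection. If both are rotation-free, so is their union. If both are invisible, and either both are rotation-free or the intersection is not, then their union is invisible.
\end{enumerate}

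\emph{Circuits} are circuits of $\mathcal M$. They are connected, and either rotation-free with $\delta=1$, or \emph{rotational} with $\delta=0$. In a circuit with at least two vertices, each vertex meets at least three edges. A \emph{basis} is an $\mathcal M$-independent graph with $\delta=1$.

To \emph{split off} two edge ends at a vertex $v$ is to replace the path they form by a single edge with the product color. We then give the two edges, at a fixed lift of $v$, the form of the new edge. Their equations imply that of the new edge.

\subsection{Bases with probes}
A \emph{probe} at a vertex $v$ is a condition $(d\otimes1)U_v\in Q$, where $d$ is a generic form and $Q\subset\C^3$ is a fixed subspace. It is a \emph{zero probe} if $Q=0$, an \emph{axis probe} if $Q$ is a coordinate axis, and a \emph{plane probe} if $Q$ is a plane containing no coordinate axis. If we give a probe the form of a non-loop edge at $v$, it becomes a probe of the same kind at the other end. We call this \emph{sliding} the probe.

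\begin{lemma}\label{lem:probe}
On a basis with generic forms, no non-zero twisted solution satisfies a zero probe. The same holds for an axis probe together with a plane probe.
\end{lemma}
\begin{proof}
We use induction on the number of vertices of the basis $B$. An axis probe and a plane probe at the same vertex become a zero probe when given the same form. So assume that each vertex has at most one probe.

If $B$ has one vertex, it is a loop colored by a rotation $\gamma$. For each eigenvalue $\mu$ of $\hat\gamma$ we get two forms on $\C^2$, namely $d$ and $d_e\circ(\mu D\gamma-1)$. As $D\gamma$ is not scalar, these are generically independent.

Otherwise choose a vertex $v$ of degree at most $3$. It meets at least two edges. If it meets exactly two, then $B-v$ is a basis. If it meets three, then $B-v$ has a non-constant solution of type $\bar\chi$. This solution does not extend to $B$, so it differs at two neighbors of a lift of $v$. Splitting off the two corresponding edges and deleting $v$ gives a basis.

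In each case some non-loop edge at $v$ has not been split off, and we slide any probe at $v$ along it. By induction the solution vanishes away from $v$. It then vanishes at $v$, either because two edges there have independent forms, or by the one-vertex case.
\end{proof}

In particular, the twisted solutions on a basis form a space of dimension exactly $3$, and their equations are independent.

\subsection{Rotation-free circuits}

\begin{prop}\label{prop:T}
Let $B$ be a basis, and let the circuit $C$ of $B+e$ be visible and rotation-free. For generic forms, no non-zero twisted solution on $B+e$ satisfies a plane probe.
\end{prop}
\begin{proof}
If $C$ is a loop, its equation implies an axis probe, and Lemma~\ref{lem:probe} applies. Otherwise we use induction on the number of vertices. A vertex outside $C$ of degree at most $3$ can be removed as in Lemma~\ref{lem:probe}, leaving $C$ unchanged.

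If there is no such vertex, counting degrees shows that at most two ends of edges outside $C$ lie at vertices of $C$. Count the probe as a further end. At least two vertices have degree $3$ in $C$, so one of them, $v$, carries at most one of these extra ends.

Number the edges of $C$ at $v$ as $1,2,3$. The graph $C-v$ is independent and rotation-free, with $\delta=2$. So splitting off $i,j$ creates a circuit $C_{ij}$, consisting of the new edge and a subgraph $X_{ij}\subset C-v$ with $\delta=2$. The graphs $X_{12}$ and $X_{13}$ meet. Their union and intersection therefore have $\delta=2$ and are connected. Adding $v$ and its three edges to the union gives a dependent subgraph, which must be $C$. By $(*)$, one of $C_{12},C_{13}$ is visible, say $C_{12}$.

Split off $1,2$. If there is an extra end at $v$, split it off with edge $3$, or slide it along edge $3$ if it is the probe. Delete $v$. We check that the new graph is anchored. For generic forms, a solution of type $\bar\chi$ is constant on each component of the lift of $C-v$, by counting dimensions. It is also $\Lambda$-invariant, and $C$ is rotation-free. So it agrees at the three $C$-neighbors of a lift of $v$ and extends to $B+e$. Hence it is constant.

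Thus the new graph is a basis plus an edge, with circuit $C_{12}$. By induction the twisted solution vanishes on it, and hence also at $v$.
\end{proof}

\subsection{Rotational circuits}

\begin{prop}\label{prop:R}
For generic forms, a visible rotational circuit $C$ has no non-zero twisted solution.
\end{prop}

The proof is by induction on $n=|V(C)|$, in five cases.

\medskip\noindent\emph{Case 1: $n=1$.}
There are two loops $\gamma,\eta$. Reversing them if necessary, we have $\chi(\gamma)=\chi(\eta)=\zeta$, and $\hat\gamma\ne\hat\eta$ by visibility. Let $w,w'$ be unit fixed vectors of $\hat\gamma,\hat\eta$. There is a diagonal matrix $\Theta$, with entries the three cube roots of unity, such that $w_j=\Theta^jw$ and $w'_j=\Theta^jw'$ are eigenvectors for the eigenvalue $\zeta^j$. Write $U=(x,y)$ with $x,y\in\C^3$. In terms of the Hermitian product, the equations are
\begin{align*}
\ip{x}{w_1}&=\ip{y}{w_2}=0,&\ip{x}{w_0}&=s\ip{y}{w_0},\\
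\ip{x}{w'_1}&=\ip{y}{w'_2}=0,&\ip{y}{w'_0}&=s'\ip{x}{w'_0},
\end{align*}
with $s,s'$ generic. At $s=s'=0$ this system is non-singular if $\ip{w_2}{w'_1}\ne0$. Exchanging the loops, we are also done if $\ip{w_1}{w'_2}\ne0$. If both products vanish, the coordinatewise product of $w$ and $\overline{w'}$ is a constant vector. The entries of $w'$ have equal modulus, so $w$ and $w'$ are proportional. Then $\hat\gamma=\hat\eta$, a contradiction.

\medskip\noindent\emph{Case 2: $C$ consists of four parallel edges.}
Two of the colors have the same linear part, and no three do. So we may take the colors to be $1,\tau,\gamma,\eta$, with $\tau$ a translation and $\gamma,\eta$ rotations. Splitting off two pairs at the tail gives the loops $\{\gamma,\tau^{-1}\eta\}$ or $\{\eta,\tau^{-1}\gamma\}$. By Case 1 we may assume that both results are invisible. Then $\hat\tau\ne1$, since $C$ is visible.

Suppose $\chi(\gamma)\ne\chi(\eta)$. Then $\hat\tau=\hat\gamma\hat\eta=\hat\eta\hat\gamma$, so $\hat\tau$ commutes with $\hat\gamma$ and is scalar. Simultaneous diagonalization gives three systems as in Lemma~\ref{lem:union}. In each, the edges $1,\tau$ are independent in both matrices. The edges $\gamma,\eta$ are independent in at least one, since $\chi^2(\gamma^{-1}\eta)\ne1$. So each system is non-singular.

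Suppose $\chi(\gamma)=\chi(\eta)$. Then $\hat\eta=\hat\tau\hat\gamma$ and $\hat\tau^2=1$, so $\hat\tau$ has entries $1,-1,-1$. Let $Y$ be the value at the head, and put $Z=(D\gamma\otimes\hat\gamma)Y$. Regard both as triples of vectors in $\C^2$. Give the edges $1,\tau$ a real orthonormal pair of forms, and the edges $\gamma,\eta$ another. In the coordinate where $\hat\tau=1$, the equations give $Y_m=Z_m$. In the other two they give $JY_m=J'Z_m$, where $J,J'$ are reflections determined by the two pairs. Going once around the three coordinates gives $Y_m=(JJ')^2Y_m$. For generic $J,J'$ this forces $Y=0$, and the solution is zero.

\medskip\noindent\emph{Case 3: some vertex $v$ has degree $3$.}
Now $C-v$ is a basis. Define $C_{ij}$ and $X_{ij}$ as in Proposition~\ref{prop:T}.

At most one $C_{ij}$ is rotation-free. If $C_{12}$ and $C_{13}$ were, then $\delta(X_{12}\cap X_{13})\le2+2-1$, so this intersection would be connected. By $(*)$, adding $v$ to $X_{12}\cup X_{13}$ would give a rotation-free subgraph of $C$ with $\delta\le1$, which is impossible.

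At most one $C_{ij}$ is rotational and invisible. If $C_{12}$ and $C_{13}$ were, the union and intersection of $X_{12},X_{13}$ would have $\delta=1$. The intersection would then be connected and contain a rotation. Adding $v$ to the union would give $C$, which would be invisible by $(*)$.

So some $C_{ij}$ is rotational and visible. After that splitting, the solution vanishes on $C_{ij}$ by induction, on $C-v$ by Lemma~\ref{lem:probe}, and then at $v$.

\medskip\noindent\emph{Choosing a vertex in the remaining cases.}
Now $C$ is $4$-regular. We claim that for some $v$, the graph $C-v$ is connected and is either visible or not rotation-free. Take a shortest cycle whose color is a rotation. If it is not spanning, some vertex off it can be deleted without disconnecting $C$. If it is spanning, then $n\ge3$, and $C$ is a doubled cycle with rotation-free parallel pairs. One pair is visible, since $C$ is, and we take $v$ outside this pair.

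There are three ways to split off the four ends at $v$ in pairs. If the two ends of a loop are paired, we discard the loop. Each way gives a connected $4$-regular graph $C'$ on $n-1$ vertices. It is a rotational circuit unless it is \emph{obstructed}, meaning that it has a connected rotation-free subgraph with $\delta\le1$.

A twisted solution vanishing on $C'$ vanishes at $v$. Indeed, the two pairs have independent forms, also when a loop links them, since its color is a rotation of order $3$. For a discarded loop we use the one-vertex case of Lemma~\ref{lem:probe}. So it suffices to show that at most one $C'$ is invisible and at most one is obstructed. The first claim is clear if $C-v$ is visible. Otherwise the image $A$ of the group of $C-v$ has order $3$, and $C'$ is invisible exactly when its image is still $A$.

\medskip\noindent\emph{Case 4: $v$ has a loop $\gamma$.}
The three new edges have colors $\alpha\gamma^j\beta$, $j=0,1,2$, for fixed $\alpha,\beta$. If two of them left the image equal to $A$, then $C$ would have image $A$. So at most one $C'$ is invisible.

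An obstruction consists of the new edge and a rotation-free $X\subset C-v$ with $\delta(X)=2$. Two such subgraphs have $\delta(X\cap X')\le3$. Their intersection is then connected and contains both ends of the new edge. A path in it determines $j$, so at most one $C'$ is obstructed.

\medskip\noindent\emph{Case 5: $v$ has no loop.}
When $C-v$ is invisible, each end at $v$ determines a coset of $A$, and $C'$ is invisible exactly when paired ends have equal cosets. If this held for two pairings, all four cosets would be equal and $C$ would be invisible.

A connected rotation-free $X\subset C-v$ assigns a \emph{class} in $\Z/3$ to each edge from $v$ to $X$. This is the linear part of a walk from $v$, along that edge and then inside $X$, to a base vertex. Deleting the new edges from an obstruction leaves such an $X$ of one of two kinds:
\begin{enumerate}
\item[(i)] $\delta(X)=2$, and the two ends of one pair have equal classes;
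\item[(ii)] $\delta(X)\le3$, and the ends of each of the two pairs have equal classes.
\end{enumerate}
Since $C$ is a rotational circuit, no $X$ has $\delta\le2$ and three equal classes, or $\delta\le3$ and four equal classes.

Suppose $X$ and $X'$ obstruct different pairings. They meet, and their union receives at least three edges from $v$, so $\delta(X\cup X')\ge2$. Assume first that $X\cap X'$ is connected. If both are of kind (i), their union has $\delta\le2$ and three equal classes. If one is of kind (ii), it has four equal classes. Both are impossible.

So $X\cap X'$ is disconnected. This forces $\delta(X)=\delta(X')=3$, and $X\cap X'$ has exactly two components. After renumbering, and up to additive constants, the classes are $(0,0,a,a)$ in $X$ and $(0,b,0,b)$ in $X'$, with $a,b\ne0$. Their differences $0,-b,a,a-b$ are constant on the components of $X\cap X'$, so they take at most two values. This is impossible in $\Z/3$. \qed

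\part{Rigidity}

\section{From frameworks to direction networks}

\begin{lemma}\label{lem:transfer}
In a generic realization, the slopes of a Laman-sparse set of edges are algebraically independent over $\Q$.
\end{lemma}
\begin{proof}
Along a symmetric velocity field $u$, the derivative of the angle of the edge $ab$ is a non-zero multiple of $\ip{p(a)-p(b)}{(u(a)-u(b))^\perp}$. Turning all velocities through a right angle preserves the space of symmetric fields, since $\Gamma$ preserves orientation. By (F1), the Jacobian of the slopes has independent rows. So the slopes are algebraically independent functions of the coordinates.
\end{proof}

All the systems in Part II have algebraic coefficients apart from the forms, and their ranks do not change when a form is rescaled. So on a Laman-sparse graph, every statement about generic forms applies to the motions of a generic realization.

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:min}}

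Suppose that the non-crossing graph $G$ has a Laman subgraph, and let $G_0$ be the core given by Proposition~\ref{prop:core}. Proposition~\ref{prop:coresol} and Lemmas~\ref{lem:four} and \ref{lem:transfer} give the following.

\begin{lemma}\label{lem:coremotions}
The periodic motions of $\tilde G_0$ are spanned by the trivial motions and, for $k=4$, one further motion of weight $-1$. All of them are $\Lambda$-periodic.
\end{lemma}

Let $P$ be the space of motions of $\tilde G$ that vanish on $\tilde G_0$. No edge joins the interiors of two different faces of $\tilde G_0$. So if $P\ne0$, it contains a non-zero motion supported inside a single face. Such a motion has finite support.

\subsection{Proof of Theorem~\ref{thm:min}}
Here $G$ is Laman. We show that $P=0$ exactly when $G$ is anchored, and that $P=0$ if $k=3$.

Suppose $P=0$. A motion of type $\bar\chi$ has weight $\bar\zeta$, so it is constant on $\tilde G_0$ by Lemma~\ref{lem:coremotions}. It is then constant everywhere, and $G$ is anchored by Lemma~\ref{lem:anchor}.

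Suppose $P\ne0$, and take a non-zero motion $u$ supported inside a face of $\tilde G_0$. The stabilizer $K$ of this face is finite cyclic. Decomposing under $K$, we may assume that $u$ has type $\psi$ for some character $\psi$ of $K$.

By \eqref{eq:laman}, a subgraph containing $G_0$ and $v$ further vertices has at most $2v$ further edges. Equality holds for $G$. So if our face contains $v$ vertex orbits, it contains exactly $2v$ edge orbits. Thus $u$ solves a square system as in Lemma~\ref{lem:union}, given by $A^{\psi\chi}$ and $A^{\psi\bar\chi}$ with the columns of $G_0$ deleted. Some edge set in the face must violate the rank inequality of that lemma.

On the components of this set that meet $G_0$, both ranks equal the number of vertices outside $G_0$, so the inequality holds there. Hence it fails for a component $X$ disjoint from $G_0$. The group of $X$ is finite. So $\delta(X)\ge1$, and $\delta(X)\ge3$ if the group is trivial. The inequality can therefore fail only if the group is non-trivial and both $\psi\chi$ and $\psi\bar\chi$ are trivial on it. In that case $X$ contains a simple cycle around the puncture, so its group is all of $K$. It follows that $|K|=2$ and $\psi=\bar\chi|_K$. In particular $k\ne3$. Also, $u$ extends over the orbit of the face to a non-constant motion of type $\bar\chi$, so $G$ is not anchored.

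This proves (C). If $G$ is anchored, restriction to $\tilde G_0$ is injective on motions. Then Lemmas~\ref{lem:coremotions} and \ref{lem:four} give (A) and (B). \qed

\subsection{Proof of Theorem~\ref{thm:main}}
Clearly (a) implies (b). Assume (b). By (F1), $G$ has a spanning Laman subgraph, so $G_0$ and $P$ are defined. If $P\ne0$, take a non-zero motion supported in one face and sum its $\Lambda$-translates. Their supports are disjoint, so the sum is a non-zero $\Lambda$-periodic motion vanishing on $\tilde G_0$. This contradicts (b), so $P=0$.

Now let $u$ be a periodic motion and $\tau\in\Lambda$. The motion $a\mapsto u(\tau a)-u(a)$ is constant on $\tilde G_0$ by Lemma~\ref{lem:coremotions}, and hence constant everywhere. So $u$ is $\Lambda$-periodic, and therefore trivial. This proves (a).

For $k\ne4$, Theorem~\ref{thm:min}(A) shows that (c) implies (a). For the converse, consider the equations for motions of type $\bar\chi$ at the generic realization. On a connected subgraph $X$ with at least one edge, their rank is at most $2|V(X)|-1$. It is at most $2|V(X)|-2$ if $X$ is rotation-free. It is at most $2|V(X)|-3$ if the group of $X$ is trivial, because the equations are then those of a finite framework. Comparing with \eqref{eq:laman}, every independent set of these equations is Laman-sparse.

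Assume (b), choose a maximal independent set of these equations, and extend it to a spanning Laman subgraph by (F1). All motions of type $\bar\chi$ of this subgraph are constant, so it is anchored. This proves (c).

By Lemma~\ref{lem:transfer}, a set of these equations is independent exactly when it is Laman-sparse and independent in $\mathcal M$. Both properties can be tested in polynomial time. The greedy algorithm therefore computes the rank of this system and of the system in (F1). By the previous paragraph, these two ranks decide (c). The statement for $k=3$ follows from Theorem~\ref{thm:min}(C). \qed

\section{Proof of Theorem~\ref{thm:three}}\label{sec:proof3}

Let $k=3$ and let $G$ be Laman. If $G$ is not anchored, it has a non-constant motion of type $\bar\chi$. This motion is $\Lambda$-invariant and hence non-trivial. So assume that $G=B+e+f$ is anchored. Then $C_e$ and $C_f$ are the fundamental circuits of $e$ and $f$ in $\mathcal M$.

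By \eqref{eq:laman}, the group of each of them contains a non-zero translation. Moreover, one of them is rotational. Indeed, suppose both are rotation-free. If they are disjoint, their union violates \eqref{eq:laman}. If they meet, then $\delta(C_e\cap C_f)\le3$, so the intersection is connected. The union is then rotation-free with $\delta\le0$, again violating \eqref{eq:laman}.

\subsection{The primitive cell}
We first show that all $\Lambda$-periodic motions are trivial. We may treat the three weights separately. Motions of weight $1$ are symmetric, so they are trivial by (F1). Weight $\zeta$ is the complex conjugate of weight $\bar\zeta$.

Write $\gamma$ as $z\mapsto\chi(\gamma)z+t(\gamma)$. A $\Lambda$-periodic field of weight $\bar\zeta$ has the form
\[
x(\gamma a)=x(a),\qquad y(\gamma a)=\chi(\gamma)y(a)+t(\gamma)\beta.
\]
So there are $2n+1$ unknowns. The matrices in Lemma~\ref{lem:union} are $A^1$ and $A^\chi$, the latter with an extra column for $\beta$. This column raises the rank of every edge set containing $C_e$, since the translation in the group of $C_e$ forces $\beta=0$. Hence the $2n$ equations of $B+e$ are independent, and the only solutions are constant.

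\subsection{Larger cells}
Decompose the space of $N\Lambda$-periodic motions into generalized eigenspaces of $\Lambda$. Modulo constants, $\Lambda$ acts on it through a finite group. So the part belonging to the trivial character is $\Lambda$-periodic, and the other parts consist of eigenvectors. Thus the framework is ultrarigid exactly when there is no non-zero twisted solution for any $\omega\ne1$ of finite order.

Let $I\ne0$ be the ideal in the theorem. Suppose $I\ne\Z[\zeta]$, and choose $\omega\ne1$ trivial on $I$. Both circuits are then invisible. The twisted equations of $B$ are independent, by Lemma~\ref{lem:probe}. So the twisted solutions on $C_e-e$ have dimension $3$ if $C_e$ is rotational, and $6$ otherwise. Those that are constant on the components of the lift of $C_e$ have dimension $2$ and $6$, respectively, and they satisfy the equation of $e$. Hence $e$ imposes at most one condition on the $3$-dimensional solution space of $B$. The same holds for $f$, so a non-zero twisted solution remains.

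Suppose $I=\Z[\zeta]$, and let $\omega\ne1$. At least one of the two circuits is visible. If one is both visible and rotational, Proposition~\ref{prop:R} and Lemma~\ref{lem:probe} show that every twisted solution is zero. Otherwise we may assume that $C_e$ is visible and rotation-free, and that $C_f$ is invisible and rotational.

Choose orbit representatives along a spanning tree of $C_f$. The images of its colors then lie in a group generated by one rotation $\hat\gamma$. Let $w\ne0$ be a fixed vector of $\hat\gamma$; all its entries are non-zero. On $C_f$, the $w$-component of a twisted solution solves the square system given by $(A^\chi,A^{\bar\chi})$. This system is non-singular by Lemma~\ref{lem:union}, since subgraphs of $C_f$ have $\delta\ge0$ and rotation-free ones have $\delta\ge2$. So at a vertex of $C_f$ the solution satisfies the plane probe with $Q=w^\perp$, whatever its form. By Proposition~\ref{prop:T}, the solution is zero. \qed

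\subsection{An example}
Take one vertex with three loops, colored by the rotations through $2\pi/3$ about $0$, $2$ and $4$. Join a second vertex to it by two edges, colored by the identity and by translation by $1$. This graph is Laman and anchored, and its lift is connected. As shown above, its generic realizations have only trivial $\Lambda$-periodic motions. But its circuits are pairs of loops, so $I=2(1-\zeta)\Z[\zeta]$, and it is not ultrarigid. Thus neither (b) nor (c) of Theorem~\ref{thm:main} implies (a) when crossings are allowed.

\end{document}
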